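# Linearly growing pure spin current of a spin-orbit-coupled atom in a toroidal trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** A flashing lattice can drive a spin current without a mass current in a spin-orbit (SO) coupled atom on a ring. In the known single-photon scheme, this current oscillates and is limited by one lattice momentum $\kappa$. We prove that the same lattice, with a different waveform and any prescribed bound $K$ on its amplitude, generates a pure spin current of either sign that grows linearly in time forever. The atom can start from a ground state of the single-well or the double-well phase, and the mass current vanishes identically. For weak driving the growth rate approaches $(2/\pi^2)K\kappa$, while no waveform exceeds $K\kappa/\sqrt8$ in the same limit. The scheme is therefore within a factor $1.75$ of the optimum. Switching the lattice off leaves any prescribed DC spin current. We also show that the largest spin current obtainable from a pulse area $A$ is asymptotically $\kappa A$. The results hold for the full Schrödinger equation, without a few-level truncation or a rotating-wave approximation.

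## I. Introduction

Raman lasers can lock the internal state of a neutral atom to its momentum, and so produce a synthetic spin-orbit coupling (SOC) of adjustable strength [1]. Depending on the Raman coupling, the lower band has one minimum or two, and a Bose-Einstein condensate (BEC) has correspondingly different ground states [2].

These gases are also a clean setting for spin transport. The spin Hall effect and the relaxation of spin currents have both been observed in them [3,4]. Pure spin currents, in which the two components counterflow and no mass is carried, are of particular interest [5].

Toroidal traps allow a current to circulate without meeting a boundary [6], and a weak flashing potential can set a scalar condensate in motion around such a trap [7]. Li, Hu, Zeng, Chen and Luo [8] brought this technique to SO-coupled atoms. Using a three-level model, they showed that the potential $K\sin(\kappa x)\sin(\omega t)$, tuned to a single-photon resonance, produces an alternating pure spin current. In the single-well phase its mean differs from the ground-state value by less than $\kappa/2$. A larger current then requires a lattice of shorter period. This leaves open how large a pure spin current a given lattice can produce, and how fast.

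Work on scalar particles suggests climbing the momentum ladder. Periodic $\delta$ kicks can accelerate a ratchet indefinitely [9], but their amplitude is unbounded. Chirped drives climb by successive Landau-Zener transitions [10], and two oppositely accelerated lattices split a wave packet symmetrically [11]. The idea closest to ours is the Floquet accelerator of Rodzinka *et al.* [12], who prepare a numerically computed eigenstate of one Bragg pulse in the accelerated frame. The tunneling losses of such states are studied in Ref. [13]. For unlimited growth even a small loss matters, because a fixed loss per step eventually empties the moving packet.

In this paper we construct a bounded waveform for which the loss, summed over infinitely many steps, is arbitrarily small in the full SO-coupled model. The construction removes the leading loss by tuning one complex parameter, as for a bound state in the continuum [14]. It then shows that all remaining errors are summable. Together with a speed limit valid for every waveform, this determines the optimal growth rate of the spin current up to a factor below $1.75$ at weak driving.

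Section II describes the model and its mirror symmetry. Section III gives the speed limit. Section IV constructs the drive and proves linear growth. Section V treats the two phases, DC currents and the pulse-area law, and Sec. VI concludes. Appendices A–D contain the technical proofs.

## II. Model and dispersion

We use the model of Ref. [8], a noninteracting pseudospin-1/2 atom on a ring of length $2\pi$, with $\hbar$ and the mass set to one:

$$
i\partial_t\psi=[H_0+u(t)B]\psi,\qquad
H_0=\frac{p^2+k_0^2}{2}-k_0p\sigma_z+\frac\Omega2\sigma_x,\qquad B=\cos\kappa x. \tag{1}
$$

Here $k_0>0$ and $\Omega>0$ are arbitrary and $\kappa$ is a positive integer. We have moved the origin to a maximum of the lattice. A waveform $u$ is *admissible* if it is real, piecewise continuous and satisfies $|u|\le K$. Reference [8] uses $u=K\sin\omega t$.

At integer momentum $n$, the energies and spinors of $H_0$ are

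$$
E_\pm(n)=\frac{n^2+k_0^2}{2}\pm\Delta(n),\qquad
\chi_+(n)=\binom{\sin\theta}{\cos\theta},\qquad
\chi_-(n)=\binom{\cos\theta}{-\sin\theta}, \tag{2}
$$

where $\Delta=(k_0^2n^2+\Omega^2/4)^{1/2}$, $\cos2\theta=k_0n/\Delta$ and $0<\theta<\pi/2$. The angle $\theta$ is strictly decreasing in $n$. As $n\to+\infty$,

$$
\theta'=-\frac{k_0\Omega}{4\Delta^2}=O(n^{-2}),\qquad \Delta-k_0n=O(n^{-1}),\qquad \Delta'-k_0=O(n^{-2}). \tag{3}
$$

The mirror operator $(S\psi)(x)=\sigma_x\psi(-x)$ commutes with $H_0$ and $B$. Fix an integer $q\ge0$ and a parity $\eta=\pm1$. For $n\equiv\pm q \pmod\kappa$ and $\chi\in\mathbb C^2$, define

$$
|n,\chi\rangle=\frac{e^{inx}\chi+\eta\, e^{-inx}\sigma_x\chi}{\sqrt{4\pi}} .
$$

These vectors span an invariant subspace $\mathcal H$ on which $S=\eta$. They satisfy

$$
|-n,\chi\rangle=\eta|n,\sigma_x\chi\rangle,\qquad
B|n,\chi\rangle=\tfrac12\big(|n+\kappa,\chi\rangle+|n-\kappa,\chi\rangle\big). \tag{4}
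$$

We call the span of the vectors $|n,\chi\rangle$ with fixed $n\ge0$ the *site* $n$. A site $n>0$ has the orthonormal eigenbasis $|n,\pm\rangle=|n,\chi_\pm(n)\rangle$. The site $0$, if present, is one-dimensional.

If $q$ minimizes $E_-$ over the nonnegative integers, then $\mathcal H$ contains a ground state of $H_0$ (take $\eta=-1$ if $q=0$). Throughout, $\psi(0)$ is any normalized state in $\mathcal H$ with $\|p\psi(0)\|<\infty$.

## III. Spin current and its speed limit

As in Ref. [8], the spin and mass currents are

$$
I_s=\langle p\sigma_z\rangle-k_0,\qquad I_m=\langle p-k_0\sigma_z\rangle .
$$

Both $p$ and $\sigma_z$ are odd under $S$. Hence, for every waveform,

$$
I_m(t)=0,\qquad \langle\sigma_z\rangle(t)=0. \tag{5}
$$

The operator $p\sigma_z$ preserves each site. For the bands $\alpha=\pm$, its matrix elements are

$$
\langle n,\alpha|p\sigma_z|n,\alpha\rangle=-\alpha n\cos2\theta=-\alpha n+O(1),\qquad
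\langle n,+|p\sigma_z|n,-\rangle=n\sin 2\theta\le\frac{\Omega}{2k_0}. \tag{6}
$$

Climbing the lower band therefore gives a positive spin current, and climbing the upper band gives a negative one.

Let $A(t)=\int_0^t|u|\,dt'$ be the pulse area. Since $[p,H_0]=0$ and $\|[p,B]\|=\kappa$, Duhamel's formula gives

$$
|I_s(t)+k_0|\le\|p\psi(t)\|\le\|p\psi(0)\|+\kappa A(t). \tag{7}
$$

So the current grows at most linearly. At weak driving the slope can be bounded more tightly.

**Theorem 1.** *For every admissible waveform,*

$$
\limsup_{t\to\infty}\frac{|I_s(t)|}{t}\le K\kappa\,\min\Big\{1,\ \frac1{\sqrt8}+\frac{2\pi K}{\kappa^2}\Big\}. \tag{8}
$$

The proof is in Appendix A. Related bounds for tight-binding chains with a quadratic constraint on the couplings appear in Ref. [15].

## IV. Resonance ladder

Our main result shows that linear growth is attained, with a comparable slope.

**Theorem 2.** *For every $0<r<2/\pi^2$ there is $\epsilon_r>0$, depending only on $r$, with the following property. If $0<K\le\epsilon_r\kappa^2$, there is a step time $\tau$ with*

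$$
rK\kappa\le\kappa/\tau\le(2/\pi^2)K\kappa
$$

*such that, for either sign and every $\delta>0$, some admissible waveform gives*

$$
I_m(t)=0,\qquad \Big|I_s(t)\mp\frac{\kappa t}{\tau}\Big|\le\delta\,\frac{\kappa t}{\tau}+C\qquad\text{for all }t\ge0. \tag{9}
$$

*The constant $C$ is independent of $t$.*

For larger $K$ one can simply use a weaker drive, so linear growth is possible for every $K>0$. Let $R(K)$ be the supremum of $\liminf_{t\to\infty}I_s(t)/t$ over admissible waveforms. The two theorems give

$$
\frac2{\pi^2}\le\liminf_{K\to0}\frac{R(K)}{K\kappa}\le\limsup_{K\to0}\frac{R(K)}{K\kappa}\le\frac1{\sqrt8}, \tag{10}
$$

and the same holds for $-I_s$. The ratio of the two constants is $\pi^2/(4\sqrt2)<1.75$.

We build the waveform in three stages.

*One step without loss.* Consider the auxiliary ladder $\ell^2(\mathbb Z)$, with basis $e_j$ and Hamiltonian

$$
H_L(s)=L+h(s)T+\bar h(s)T^\dagger,\qquad
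Le_j=\tfrac12\kappa^2j(j-1)e_j,\qquad Te_j=e_{j+1}, \tag{11}
$$

for $0\le s\le\tau$. Only the link between $e_0$ and $e_1$ is resonant.

Fix $0<\sigma<1$ and smooth nonnegative functions $f_0$ and $f$ of unit integral, supported in $(0,\sigma)$ and $(\sigma,1)$ respectively. Set

$$
h(s)=\frac1\tau\Big[z\,f_0(s/\tau)+\frac\pi2 f(s/\tau)\Big]. \tag{12}
$$

This is a $\pi$ pulse preceded by a corrector of complex area $z$.

**Lemma 1.** *Let $\tau$ be a multiple of $2\pi/\kappa^2$, and let $\epsilon=1/(\kappa^2\tau)$ be sufficiently small. There are $z=O(\epsilon)$, a phase factor $\lambda$, and a normalized solution of $i\dot b=H_Lb$ such that*

$$
b(\tau)=\lambda\,Tb(0),\qquad \sup_{0\le s\le\tau}\sum_j2^{|j|}|b_j(s)|<\infty. \tag{13}
$$

*The threshold for $\epsilon$ and the constant in $O(\epsilon)$ depend only on $f_0$ and $f$.*

The packet thus advances by exactly one rung, with every off-resonant coupling included. The proof is in Appendix B.

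*Infinitely many steps.* Choose a band $\alpha$ and a site $n_0>\kappa$, and put $n_l=n_0+l\kappa$. The climb begins on a high rung $M$ at a time $t_M$. Step $m\ge M$ occupies the times $t=t_m+s$, where $t_m=t_M+(m-M)\tau$ and $0\le s<\tau$.

Let $\varphi$ be the continuous phase with $\varphi(t_M)=0$ whose derivative during step $m$ is

$$
\omega_m=\kappa(n_m+\alpha k_0)+\kappa^2/2 .
$$

The waveform is

$$
u(t)=\pi|h(s)|\,\operatorname{sgn}\cos\big[\varphi(t)-\arg h(s)\big]. \tag{14}
$$

We compare the true solution with the traveling packet

$$
\Psi(t)=e^{-i\gamma(t)}\sum_{j\ge-m}e^{-ij\varphi(t)}\,b_j(s)\,|n_{m+j},\alpha\rangle. \tag{15}
$$

Here $\gamma(t_M)=0$, and $\dot\gamma=E_\alpha(n_m)$ during step $m$. At the end of each step, $e^{-i\gamma}$ is multiplied by $\lambda e^{-i\varphi}$. By Eq. (13), this makes $\Psi$ continuous.

**Lemma 2.** *There is a constant $C$ such that, for all large $M$, every solution of Eq. (1) in $\mathcal H$ with the waveform (14) satisfies*

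$$
\|\psi(t)-\Psi(t)\|\le\|\psi(t_M)-\Psi(t_M)\|+C/M\qquad\text{for all }t\ge t_M. \tag{16}
$$

Appendix C shows that interband transitions, the nonparabolic dispersion and the counter-rotating terms together cause an error $O(m^{-2})$ in step $m$. These errors are summable.

*Loading the packet.* It remains to reach $\Psi(t_M)$ from the initial state.

**Lemma 3.** *For all $k_0,\Omega,K>0$, any unit vector of $\mathcal H$ can be steered arbitrarily close to any other by an admissible waveform of finite duration.*

Appendix D proves this with standard recurrence and Lie-algebra methods [16,17]. We give a direct proof because the nonresonance condition of Ref. [16] is not evident for all $k_0$ and $\Omega$.

*Proof of Theorem 2.* Since $2/(\pi^2r)>1$, we can choose $f$ with $\max f<2/(\pi^2r)$. For small $K/\kappa^2$, the interval

$$
\frac{\pi^2\max f}{2K}\le\tau\le\frac1{rK}
$$

contains a multiple of $2\pi/\kappa^2$. Take this as $\tau$. The bounds on $\kappa/\tau$ follow because $\max f\ge1$.

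We have $\epsilon\le 2K/(\pi^2\kappa^2)$. So for small $K/\kappa^2$, Lemma 1 applies and $|z|\max f_0\le(\pi/2)\max f$. The waveform (14) then obeys $|u|\le\pi^2\max f/(2\tau)\le K$.

Let $\delta'=\delta/(1+K\tau)$. The vector $\Psi(t_M)$ does not depend on the value of $t_M$, and its norm tends to one as $M\to\infty$. First choose $M$ large. Then use Lemma 3 to choose $t_M$ and the waveform on $[0,t_M]$. By Lemma 2 we can arrange that

$$
\|\psi(t)-\Psi(t)\|\le\delta'\qquad\text{for all }t\ge t_M. \tag{17}
$$

Equations (6) and (13) give

$$
\langle\Psi|p\sigma_z|\Psi\rangle=-\alpha\kappa t/\tau+O(1),\qquad \|p\Psi\|=\kappa t/\tau+O(1).
$$

Using Eq. (7),

$$
\big|\langle\psi|p\sigma_z|\psi\rangle-\langle\Psi|p\sigma_z|\Psi\rangle\big|
\le\delta'\big(\|p\psi\|+\|p\Psi\|\big)\le\delta\,\frac{\kappa t}{\tau}+O(1).
$$

The current is bounded on $[0,t_M]$, and $I_m=0$ by Eq. (5). Taking $\alpha=\mp$ proves Eq. (9). ∎

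The square carrier is not essential. The same proof applies to $u=4|h|\cos(\varphi-\arg h)$, with $1/(2\pi)$ in place of $2/\pi^2$.

## V. Single well and double well phases

*Single well phase.* The ground state has zero momentum and lies in the sector $q=0$, $\eta=-1$. From this state, the scheme of Ref. [8] gives a time average with

$$
|\bar I_s+k_0|=(\kappa/2)\cos2\theta(\kappa)<\kappa/2.
$$

Theorem 2 applies to the same state, lattice and amplitude bound, and gives an unbounded current of either sign.

*Double well phase.* Suppose the minima lie at $\pm q$ with $q>0$. The two mirror-symmetric combinations $|q,-\rangle$, with $\eta=\pm1$, are ground states, and Theorem 2 applies to each.

If $\kappa$ does not divide $2q$, every ground-state superposition of the two minima can be treated. Let $\psi_+(t)$ be the solution starting from the plane wave at $+q$. Any such superposition evolves as $c_+\psi_++c_-S\psi_+$. The two terms occupy disjoint sets of momenta at all times, so

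$$
I_s=I_s[\psi_+],\qquad I_m=\big(|c_+|^2-|c_-|^2\big)\,I_m[\psi_+]. \tag{18}
$$

The dependence on the weights found in Ref. [8] is therefore exact for every waveform in this case. In particular, the spin current obeys the estimate in Eq. (9) for all $c_\pm$, and it is pure when $|c_+|=|c_-|$.

*DC currents.* In either phase, the growing current can be frozen at a chosen value.

**Corollary.** *In the setting of Theorem 2, let $0<\delta<1$. For every real $J$ there is an admissible pulse, of duration at most $|J|\tau/[(1-\delta)\kappa]+C$ with $C$ independent of $J$, after which $I_m=0$ and the time average of $I_s$ is exactly $J$. For large $|J|$, the remaining oscillation satisfies $|I_s(t)-J|\le\delta\Omega/k_0$.*

*Proof.* Switch the drive off at time $t_0$. By Eq. (6), the subsequent current has a constant part $\bar I_s(t_0)$ and an interband part. The latter has zero time average and is at most $(\Omega/k_0)\|P_+\psi\|\|P_-\psi\|\le\Omega/(2k_0)$, where $P_\pm$ project onto the bands.

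The function $\bar I_s(t_0)$ is continuous. By Eq. (9), it tends to $+\infty$ or $-\infty$ according to the chosen sign. Thus it takes the value $J$ for one of the two waveforms, and Eq. (9) bounds the time at which it does so.

For large $|J|$ we have $t_0\ge t_M$. Equation (17) then shows that the other band has amplitude at most $\delta$. ∎

By Eq. (7), no admissible pulse can do this in less time than $|J|/(K\kappa)-O(1)$.

*Pulse area.* If the limited resource is the area rather than the time, the optimal constant can be found exactly.

**Theorem 3.** *Fix $K>0$. Let $I_\pm(A)$ be the supremum of $\pm I_s$ over admissible pulses of area at most $A$. Then $I_\pm(A)/(\kappa A)\to1$ as $A\to\infty$.*

*Proof.* The upper bound is Eq. (7). For the lower bound, consider the states

$$
N^{-1/2}\sum_{l=1}^N(-i)^l|n_l,\chi\rangle,\qquad \sigma_z\chi=\pm\chi.
$$

They have $\langle\sigma_z\sin\kappa x\rangle=\pm(1-1/N)$. By Lemma 3, a pulse of some finite area $A_0$ therefore prepares a state with $\pm\langle\sigma_z\sin\kappa x\rangle\ge1-\delta$.

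Applying $e^{-iA_1B}$ to this state changes $I_s$ by exactly $\kappa A_1\langle\sigma_z\sin\kappa x\rangle$. By Eq. (D1) below, this unitary is a strong limit of admissible propagators of area $A_1$. Along that sequence $\|p\psi\|$ is bounded by Eq. (7), so the spin currents converge as well.

Taking $A_1=A-A_0$ gives $\liminf_{A\to\infty} I_\pm(A)/(\kappa A)\ge1-\delta$ for every $\delta>0$. ∎

## VI. Conclusion

A single spin-independent lattice of arbitrarily small amplitude can make the pure spin current of an SO-coupled atom grow linearly forever, in either direction and in both phases. At weak driving, the optimal rate lies asymptotically between $(2/\pi^2)K\kappa$ and $K\kappa/\sqrt8$. Any DC value $J$ is reached in a time of order $|J|$, and the optimal current per unit pulse area tends to $\kappa$.

The results concern the ideal noninteracting model of Ref. [8], with an exactly tuned and nonmonochromatic waveform. We have not estimated the loading time $t_M$, which affects the constant in Eq. (9) but not the slope. The exact constant in Eq. (10) and the optimal rate for $K\gg\kappa^2$ remain open.

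## Appendix A: Derivation of the speed limit

The bound $K\kappa$ follows from Eq. (7). For the other bound, let $D=\max(|p|,N)$ with $N$ large. This operator commutes with $H_0$, and $|I_s+k_0|\le\langle D\rangle$.

Let $c_n\in\mathbb C^2$ be the amplitude on site $n$, and put $d_n=D(n+\kappa)-D(n)$. Then $0\le d_n\le\kappa$, and $d_n=0$ for $n\le N-\kappa$. Equation (4) gives

$$
\frac{d\langle D\rangle}{dt}=u\,\operatorname{Im}Z,\qquad Z=\sum_nd_n\,c_{n+\kappa}^\dagger c_n. \tag{A1}
$$

Divide time into windows of length $t_w=2\pi/\kappa^2$. At time $s$ into a window, the state differs by at most $Ks$ from the freely evolved state. Since $Z$ is the expectation of an operator of norm at most $\kappa$, using the free evolution changes the window average of $|\operatorname{Im}Z|$ by at most $\kappa Kt_w$.

For the free evolution, write $c_n=\sum_\alpha a_{n\alpha}e^{-iE_\alpha(n)s}\chi_\alpha(n)$. Group the amplitudes into chains $\Gamma$, each with a fixed band and a fixed residue of $n$ modulo $\kappa$. Their populations $P_\Gamma$ sum to at most one. By Eq. (3), uniformly over the window,

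$$
Z=\sum_\Gamma Z_\Gamma+O(N^{-2}),\qquad
Z_\Gamma=\sum_{n\in\Gamma}d_n\,\bar a_{n+\kappa,\alpha}a_{n\alpha}\,e^{i\kappa(n+\kappa/2+\alpha k_0)s}.
$$

The frequencies in one chain are spaced by $\kappa^2$, so the exponentials are orthogonal on the window. Denoting the window average by a bar,

$$
\overline{|Z_\Gamma|^2}\le\kappa^2\sum_{n\in\Gamma}|a_{n+\kappa,\alpha}|^2|a_{n\alpha}|^2\le\frac{\kappa^2P_\Gamma^2}{4}.
$$

The last step bounds the sum by the product of the populations on the even and odd members of the chain.

All frequencies in $Z_\Gamma$ are at least of order $N$, and the moduli of its coefficients sum to at most $\kappa P_\Gamma$. Integrating term by term gives $\overline{Z_\Gamma^2}=O(P_\Gamma^2/N)$.

Now $(\operatorname{Im}Z_\Gamma)^2=(|Z_\Gamma|^2-\operatorname{Re}Z_\Gamma^2)/2$. The Cauchy-Schwarz inequality therefore yields

$$
\overline{|\operatorname{Im}Z_\Gamma|}\le\kappa P_\Gamma\big[8^{-1/2}+O(1/N)\big].
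$$

Summing over chains and windows in Eq. (A1),

$$
\limsup_{t\to\infty}\frac{\langle D\rangle}{t}\le K\kappa\big[8^{-1/2}+Kt_w+O(1/N)\big].
$$

Letting $N\to\infty$ proves Eq. (8). ∎

## Appendix B: Construction of the lossless step

We work in the Banach space $\mathcal X$ with norm $\|b\|=\sum_j2^{|j|}|b_j|$. Constants in this appendix depend only on $f_0$ and $f$.

*Averaging.* Let $U(z)$ be the propagator of Eq. (11) over one step. Since $e^{-i\tau L}=1$, we may compute it in the interaction picture, where $T$ becomes $\sum_je^{i\kappa^2js}e_{j+1}e_j^\dagger$.

Split the Hamiltonian in this picture into the resonant part $H_r=he_1e_0^\dagger+\mathrm{h.c.}$ and the rest, $H_o$. For $|z|\le1$, both have time-integrated operator norms bounded by a constant. Hence all propagators involved are uniformly bounded on $\mathcal X$.

The propagator of $H_r$ over one step is

$$
U_r(z)=e^{-i(\pi/2)(e_1e_0^\dagger+e_0e_1^\dagger)}\;e^{-i(ze_1e_0^\dagger+\bar ze_0e_1^\dagger)}.
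$$

For $j\ne0$, integration by parts gives

$$
\Big|\int_0^sh\,e^{i\kappa^2js'}ds'\Big|\le\kappa^{-2}\Big(\sup|h|+\int|\dot h|\Big)\le C\epsilon .
$$

Thus $G(s)=\int_0^sH_o$ has norm at most $C\epsilon$. In terms of the two-time propagators, Duhamel's formula reads

$$
U-U_r=-i\int_0^\tau U_r(\tau,s)\,\dot G(s)\,U(s,0)\,ds .
$$

One more integration by parts gives

$$
\|U(z)-U_r(z)\|\le C\epsilon. \tag{B1}
$$

This argument did not use self-adjointness. It remains valid if $\bar z$ is replaced by an independent complex variable, and both propagators are holomorphic in the two variables. By Cauchy's estimate, $U-U_r$ has Lipschitz constant $C\epsilon$ on $|z|\le1/2$.

*The eigenvalue equation.* We seek $b=e_0+g$, with $g_0=0$, such that

$$
T^\dagger U(z)\,b=(-i+\mu)\,b. \tag{B2}
$$

Put $F=T^\dagger U_r(0)$. Then

$$
Fe_0=-ie_0,\qquad Fe_1=-ie_{-1},\qquad Fe_j=e_{j-1}\quad(j\ne0,1).
$$

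Also $T^\dagger U_r(z)e_0=-ie_0-ze_{-1}+O(|z|^2)$. With $\xi=(g,z,\mu)$, Eq. (B2) becomes $\mathcal L\xi+\mathcal N(\xi)=0$, where

$$
\mathcal L\xi=(F+i)g-ze_{-1}-\mu e_0,
$$

$$
\mathcal N(\xi)=\big[(T^\dagger U_r-F)e_0+ze_{-1}\big]+(T^\dagger U_r-F-\mu)g+T^\dagger(U-U_r)(e_0+g).
$$

The first two terms of $\mathcal N$ are of second order in $\xi$. By Eq. (B1) and the Lipschitz bound, $\|\mathcal N(0)\|\le C\epsilon$, and $\mathcal N$ has Lipschitz constant $C(\rho+\epsilon)$ on a ball of radius $\rho\le1/2$.

*Inverting $\mathcal L$.* In components, the equation $\mathcal L\xi=y$ reads

$$
g_{j+1}+ig_j=y_j\quad(j\ne0,-1),\qquad -\mu=y_0,\qquad -ig_1+ig_{-1}-z=y_{-1}.
$$

On either half-line, homogeneous solutions of the recursion have constant modulus. None except zero lies in $\mathcal X$. The unique solution is therefore

$$
g_j=-i\sum_{k\ge0}i^ky_{j+k}\quad(j\ge1),\qquad
g_j=\sum_{k\ge0}(-i)^ky_{j-1-k}\quad(j\le-1).
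$$

Summing geometric series gives $\|g\|\le2\|y\|$. The two remaining equations determine $\mu$ and $z$, so $\mathcal L^{-1}$ is bounded. This is where the corrector is needed: $z$ matches the two decaying half-line solutions at $j=-1$.

For small $\epsilon$, the map $-\mathcal L^{-1}\mathcal N$ is a contraction of a ball of radius $O(\epsilon)$. Its fixed point solves Eq. (B2) with $z=O(\epsilon)$.

Since $T^\dagger U$ is unitary on $\ell^2$, the eigenvalue $\lambda=-i+\mu$ has modulus one. Normalize $b$ in $\ell^2$. The uniform bound on the propagators in $\mathcal X$ then gives Eq. (13). ∎

## Appendix C: Corrections to the ladder model

Here $K$, $\tau$, $h$ and $b$ are fixed. Constants do not depend on $m$ or $M$, and errors are measured in the Hilbert-space norm.

*The rotating frame.* Let $\rho_l=\alpha[\Delta(n_l)-k_0n_l]$. Equation (2) gives the exact identity

$$
E_\alpha(n_{m+j})=E_\alpha(n_m)+j\omega_m+\tfrac12\kappa^2j(j-1)+(\rho_{m+j}-\rho_m). \tag{C1}
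$$

For the moment, omit the last bracket, the variation of $\chi_\alpha$ between neighboring rungs, and the lower end of the ladder. In the frame of Eq. (15), the Hamiltonian is then

$$
L+\frac u2\big(e^{i\varphi}T+\mathrm{h.c.}\big)=H_L+W,\qquad W=h\,w(\vartheta)\,T+\mathrm{h.c.}
$$

Here $\vartheta=\varphi-\arg h$ and

$$
w(\vartheta)=\frac\pi2e^{i\vartheta}\operatorname{sgn}\cos\vartheta-1 .
$$

The function $w$ is bounded and periodic, with zero mean. For the sinusoidal carrier, it is replaced by $e^{2i\vartheta}$.

*Counter-rotating terms.* Define $Q(s)=\int_0^sW$ and $Q_2(s)=\int_0^sQ$. On each of the two pulses in Eq. (12), $\arg h$ is constant, so $\dot\vartheta=\omega_m$. This frequency grows linearly in $m$.

Let $w_1$ be the periodic primitive of $w$ with zero mean. The envelope is smooth and vanishes near the ends of each pulse. Two integrations by parts give

$$
\int_0^sh\,w\,ds'=\frac{h(s)\,w_1(\vartheta)}{\omega_m}+O(m^{-2}).
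$$

Evaluating this at $s=\tau$, and also integrating it once more, we obtain

$$
Q(s)=O(m^{-1}),\qquad Q(\tau)=O(m^{-2}),\qquad Q_2(s)=O(m^{-2}). \tag{C2}
$$

All these operators are linear combinations of $T$ and $T^\dagger$, so they commute with one another and with $W$. Set

$$
\tilde b=Ob,\qquad O=1-iQ-\tfrac12Q^2+[Q_2,L].
$$

Since $i\dot b=H_Lb$,

$$
(i\partial_s-H_L-W)\tilde b=\big(i\dot O+[O,H_L]-WO\big)b .
$$

Up to terms of order $m^{-2}$, the four parts of $O$ contribute to the bracket

$$
-W,\qquad W-i[Q,L]+iWQ,\qquad -iQW,\qquad i[Q,L].
$$

These sum to zero. The remaining terms are banded operators whose entries are $O(m^{-2})$ times a polynomial in $j$. They act on the exponentially decaying vector $b$, so the residual is $O(m^{-2})$.

By Eq. (C2), $\tilde b-b$ is $O(m^{-1})$ during the step and $O(m^{-2})$ at its ends.

*Spin-orbit corrections.* Let $\tilde\Psi$ be Eq. (15) with $\tilde b$ in place of $b$, and restore the three omitted effects. For $|j|\le m/2$, Eqs. (3) and (4) give

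$$
|\rho_{m+j}-\rho_m|\le C|j|m^{-2},
$$

$$
\Big\|B|n_{m+j},\alpha\rangle-\tfrac12\big(|n_{m+j+1},\alpha\rangle+|n_{m+j-1},\alpha\rangle\big)\Big\|\le Cm^{-2}.
$$

The second estimate includes all transitions to the other band.

For $|j|>m/2$, which includes the lower end of the ladder, the omitted terms are bounded and the total weight of $\tilde b$ is exponentially small in $m$. Hence, during step $m$,

$$
\|(i\partial_t-H_0-uB)\tilde\Psi\|\le Cm^{-2}.
$$

Since $\Psi$ is continuous, the jump of $\tilde\Psi$ at the end of the step is also $O(m^{-2})$. The exact evolution is unitary, so Duhamel's formula gives

$$
\|\psi(t)-\tilde\Psi(t)\|\le\|\psi(t_M)-\Psi(t_M)\|+C\sum_{m\ge M}m^{-2}.
$$

Together with $\|\tilde\Psi-\Psi\|\le C/M$, this proves Eq. (16). ∎

## Appendix D: Preparation of the packet

*Available generators.* Let $\mathcal G$ be the strong closure of the admissible propagators within the unitary group of $\mathcal H$. It is closed under products.

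The operators $H_0$ and $H_0+KB$ have complete eigenbases. By simultaneous Dirichlet approximation, their evolutions return strongly to the identity along suitable times tending to infinity. Therefore $\mathcal G$ contains both evolutions for negative as well as positive times [17].

The Trotter formula [18] states that $(e^{-itH_1/N}e^{-itH_2/N})^N\to e^{-it(H_1+H_2)}$ strongly when $H_1$ and $H_2$ are self-adjoint and their sum is essentially self-adjoint on the common domain. It gives

$$
e^{-itKB}=\operatorname*{s-lim}_{N\to\infty}\Big(e^{itH_0/N}\,e^{-it(H_0+KB)/N}\Big)^N\in\mathcal G. \tag{D1}
$$

For $t>0$, each factor $e^{itH_0/N}$ is approximated by waiting with the lattice off. The approximating pulses thus have area exactly $Kt$.

Let $\mathfrak g$ be the set of bounded skew-adjoint $X$ with $e^{tX}\in\mathcal G$ for all real $t$. The product formulas for sums and commutators make $\mathfrak g$ a real Lie algebra. It is closed under bounded strong limits and under conjugation by $e^{itH_0}$.

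Its complexification $\mathfrak a$ contains $B$ and is closed under adjoints. Averaging $e^{-i\nu t}e^{itH_0}Xe^{-itH_0}$ over long times shows that, together with $X$, it contains every frequency component

$$
X_\nu=\sum_{E-E'=\nu}P_EXP_{E'} ,
$$

where $P_E$ are the spectral projections of $H_0$. Below, a vector or matrix is called *finite* if it involves finitely many sites.

*A rank-one generator.* The gaps between the sites $n$ and $n+\kappa$ are

$$
\kappa(n+\kappa/2)\pm\Delta(n+\kappa)\pm\Delta(n).
$$

By Eq. (3), each of these four sequences tends to zero or diverges. Hence $B_\nu$ is finite for every $\nu\ne0$.

Choose $\nu=E_+(n+\kappa)-E_+(n)$ for some site $n>\kappa$. Then $X=B_\nu$ is a nonzero finite element of $\mathfrak a$. Let $\hat n>0$ be the highest site on which $X$ has a nonzero row. Choose a band $\beta$ with $w=X^\dagger|\hat n,\beta\rangle\ne0$. This vector is an eigenvector of $H_0$, with energy $E_\beta(\hat n)-\nu$.

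Put $a_k=|\hat n+k\kappa,+\rangle$, and let $Y_k=[B,[B,\dots,[B,X]]]$ contain $k$ commutators. By Eq. (4), $Y_k$ has no rows above the site $\hat n+k\kappa$. Only the term $B^kX$ reaches that site, so

$$
a_k^\dagger Y_k=2^{-k}\,\big\langle\hat n,\chi_+(\hat n+k\kappa)\big|X .
$$

For $k\ge1$, the spinor $\chi_+(\hat n+k\kappa)$ has nonzero overlap with both $\chi_\pm(\hat n)$, because $\theta$ is strictly monotone in $(0,\pi/2)$. This row therefore contains a nonzero multiple of $w^\dagger$. Its only other possible component has a different energy.

Every other row of $Y_k$ lies below $a_k$ in energy, by a gap that diverges with $k$. The column energies are bounded below. For large $k$, no other row can therefore contribute at the frequency of $a_kw^\dagger$.

Extracting that frequency gives $a_kw^\dagger\in\mathfrak a$ for all large $k$. Commuting this with $wa_l^\dagger$ gives

$$
a_ka_l^\dagger\in\mathfrak a\qquad\text{for all large }k\ne l .
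$$

*All states.* Let $\mathcal V$ be the space of finite vectors $v$ such that $va_l^\dagger\in\mathfrak a$ for all sufficiently large $l$. It contains $a_k$ for large $k$. Taking frequency components shows that it is invariant under each $P_E$.

It is also invariant under $B$. Indeed, for large $l\ne l'$ we have $a_l^\dagger Ba_l=0$ and $a_{l'}\perp v,Bv$, so

$$
\big[[B,va_l^\dagger],\,a_la_{l'}^\dagger\big]=(Bv)\,a_{l'}^\dagger .
$$

Let $n=\hat n+k\kappa$ be large. Subtract from $Ba_k$ its components along $a_{k\pm1}$. What remains is a combination of $|n+\kappa,-\rangle$ and $|n-\kappa,-\rangle$, with nonzero coefficients and different energies. Both vectors therefore belong to $\mathcal V$.

Thus $\mathcal V$ contains the whole site $\hat n+k\kappa$ for every large $k$. Descending with Eq. (4), it contains $|n,\chi\rangle$ for all $n\in\hat n+\kappa\mathbb Z$ and all $\chi$. These vectors span all finite vectors of $\mathcal H$.

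Finally, let $v$ and $v'$ be finite unit vectors, and take $l$ large. The generators $va_l^\dagger-a_lv^\dagger$ and $v'a_l^\dagger-a_lv'^\dagger$ lie in $\mathfrak g$. Rotations by $\pi/2$ generated by them carry $v$ to $a_l$ and $a_l$ to $v'$. Finite vectors are dense, so Lemma 3 follows. ∎
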